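\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\overline{\mathbb{F}}}
\newcommand{\XX}{\overline{X}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title[Zeta functions of minimal cubic surfaces]{Zeta functions of minimal cubic surfaces: a short proof of the Rybakov--Trepalin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

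\begin{abstract}
A minimal cubic surface over a finite field $\F_q$ has one of five possible zeta functions. We give a short proof that all five occur for every $q>2$, and that one of them does not occur for $q=2$. This contains a theorem of Rybakov and Trepalin. The surfaces come from a single construction, applied to two explicit linear forms on the Picard lattice. The obstruction over $\F_2$ comes from the Picard group of a tritangent plane section.
\end{abstract}

\maketitle

\section{Introduction}

The zeta function of a smooth cubic surface $X$ over a finite field $\F_q$ depends only on the action of the Frobenius element $\sigma$ on the geometric Picard group. Namely (see \cite[IV.5]{Man74}),
$$
Z_X(t)=\exp\left(\sum_{d\geqslant 1}\#X(\F_{q^d})\frac{t^d}{d}\right)=\frac{1}{(1-t)P(t)(1-q^2t)},
$$
where $P(t)=\det\left(1-qt\sigma\mid\Pic(\XX)\otimes\Q\right)$. When $X$ is minimal, the tables of Swinnerton-Dyer \cite{SD67} and Manin \cite[IV.9]{Man74} leave five possibilities for $P(t)$:
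\begin{itemize}
\item[$(c_{11})$] $(1-qt)(1+qt+q^2t^2)^3$;
\item[$(c_{12})$] $(1-qt)(1+qt+q^2t^2)(1-qt+q^2t^2)^2$;
\item[$(c_{13})$] $(1-qt)(1+qt+q^2t^2)(1-q^2t^2+q^4t^4)$;
\item[$(c_{14})$] $(1-qt)(1+q^3t^3+q^6t^6)$;
\item[$(c_{10})$] $(1-qt)(1+qt)^2(1+qt+q^2t^2)(1-qt+q^2t^2)$.
\end{itemize}
The label of $P(t)$ in this list is called the \emph{type} of $X$.

The tables do not tell which types occur over a given field. Type $(c_{11})$ occurs for all $q$ by \cite{SD10}, and every type occurs for large $q$ by \cite[Theorem~1.7]{BFL19}. Rybakov and Trepalin \cite[Theorem~1.2]{RT17} proved that $(c_{12})$ and $(c_{13})$ occur for odd $q$, that $(c_{14})$ occurs for $q\equiv 1\bmod 6$, and that $(c_{10})$ occurs if and only if $q>2$. Their proof combines cyclic cubic surfaces, twists by Eckardt involutions, Deuring's theorem on elliptic curves, and separate computations in coordinates for $q>3$, $q=3$ and $q=2$. The restriction on $q$ was later removed by Trepalin \cite{Tre20} for $(c_{12})$ and $(c_{13})$, and by Loughran and Trepalin \cite{LT20} for $(c_{14})$, the latter by a short argument with nine conjugate lines that is special to this type. All these results also follow from the exact count of surfaces of each type by Das \cite{Das20}, which rests on a computer-assisted cohomology calculation of Bergvall and Gounelas \cite{BG19}.

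Our purpose is to give a short and direct proof of the following statement. It contains the theorem of Rybakov and Trepalin, and is part of the classification in \cite[Theorem~1.1]{LT20}.

\begin{theorem}\label{MAIN}
If $q>2$, then each of the types $(c_{10})$, $(c_{11})$, $(c_{12})$, $(c_{13})$, $(c_{14})$ is realized by a smooth cubic surface over $\F_q$. No smooth cubic surface over $\F_2$ has type~$(c_{10})$.
\end{theorem}

Both halves are proved by restricting divisors to a singular plane section. For existence we use a cuspidal section. It reduces the problem to finding an $\F_q$-valued linear form on the Picard lattice that does not vanish on a whole Frobenius orbit of roots. A form that works for a power of an element of the Weyl group works for the element itself, so one form settles $(c_{11})$--$(c_{14})$ together. A second form settles $(c_{10})$. Each requires only an element of $\F_q$ other than $0$ and $-1$, and no characteristic needs separate treatment. For nonexistence we use a section made of three conjugate lines.

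The closest earlier work is that of Karras \cite{Kar26} on del Pezzo surfaces of degree $1$. Our Section~3 carries his construction over to degree $3$: the family of cuspidal cubics, the change of marking and the normal basis formula all appear in \cite[Lemma~2.1, Proposition~3.5, Lemma~4.1]{Kar26}. We prove in full what we need, and shorten the descent by using Lang's theorem. Karras does not treat cubic surfaces, and he obtains his linear forms by counting for $q\geqslant 8$ and by a computer check for $q=4,5,7$. Points on a cuspidal cubic were used earlier in \cite{Shi91}, \cite{McM07} and \cite[\S5.2]{BFL19}. The study of a rational surface through the restriction of roots to an anticanonical curve goes back to Looijenga \cite{Loo81} and is also used in \cite{BG19}. What the present paper adds is in Sections~4 and~5: the reduction of four types to one, the two linear forms, and the argument over $\F_2$.

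The paper is arranged in the following way.

Section 2 recalls the classical facts on cubic surfaces and on $W(E_6)$ that we use.

Section 3 builds a cubic surface over $\F_q$ from a suitable linear form.

Section 4 gives such a form for the types $(c_{11})$--$(c_{14})$.

Section 5 gives one for the type $(c_{10})$ when $q>2$, and rules this type out when $q=2$.

\begin{notation}
All cubic surfaces are smooth. We write $\sigma$ for the automorphism $x\mapsto x^q$ of $\FF_q$, and for its action on points, matrices, subvarieties and line bundles. For $X$ over $\F_q$ we put $\XX=X\otimes\FF_q$. The $n$-th cyclotomic polynomial is $\Phi_n$.
\end{notation}

\section{Cubic surfaces}

Let $\Lambda$ be the lattice with orthogonal basis $L,E_1,\dots,E_6$, where $L^2=1$ and $E_i^2=-1$, and put $K=-3L+E_1+\dots+E_6$. A \emph{root} is a class $\alpha\in\Lambda$ with $\alpha^2=-2$ and $\alpha\cdot K=0$. There are $72$ roots. Up to sign they are
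$$
E_i-E_j,\qquad \gamma_{ijk}=L-E_i-E_j-E_k,\qquad \delta=2L-E_1-\dots-E_6,
$$
with $i,j,k$ distinct. The isometries of $\Lambda$ fixing $K$ form the Weyl group $W(E_6)$. It contains the permutations of $E_1,\dots,E_6$, and for each root $\alpha$ the reflection $s_\alpha(D)=D+(D\cdot\alpha)\alpha$.

\begin{theorem}[{see \cite[V.4]{Har77}, \cite[Chapter IV]{Man74}}]\label{classical}
Over an algebraically closed field, the cubic surfaces are exactly the anticanonically embedded blowups $S$ of $\Pro^2$ at six distinct points, no three on a line and not all on a conic. The pullback $L$ of a line and the exceptional curves $E_i$ identify $\Pic(S)$ with $\Lambda$ and $K_S$ with $K$. Every class $D$ with $D^2=D\cdot K=-1$ is represented by a unique line on $S$. For $w\in W(E_6)$ the lines $wE_1,\dots,wE_6$ are the exceptional curves of a blowup $S\to\Pro^2$ under which a line pulls back to the class $wL$.
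\end{theorem}

Thus for a cubic surface $X$ over $\F_q$ the action of $\sigma$ on $\Pic(\XX)$ is an element of $W(E_6)$, defined up to conjugation. The five types correspond to the following characteristic polynomials of this element on $K^\perp$:
\begin{equation}\label{types}
\begin{array}{c|c|c|c|c}
(c_{11})&(c_{12})&(c_{13})&(c_{14})&(c_{10})\\ \hline
\rule{0pt}{14pt}\Phi_3^3&\Phi_3\Phi_6^2&\Phi_3\Phi_{12}&\Phi_9&\Phi_2^2\Phi_3\Phi_6
\end{array}
\end{equation}
From the list of conjugacy classes of $W(E_6)$ we need only the next fact.

\begin{proposition}[{see \cite[Tables 3 and 9]{Car72}, \cite{SD67}}]\label{classes}
For each polynomial in \eqref{types}, the elements of $W(E_6)$ with this characteristic polynomial on $K^\perp$ form exactly one conjugacy class.
\end{proposition}

\section{Cubic surfaces with a cuspidal section}

The aim of this section is Proposition \ref{criterion}, the analogue for cubic surfaces of \cite[Theorem~A and Lemma~4.1]{Kar26}. We work over $\FF_q$ until the last step.

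For $a\in\FF_q$ let $C_a$ be the irreducible plane cubic $x^2z=y^3-axy^2$. It has a cusp at $(0:0:1)$, and the map
$$
\nu_a(t)=(1:t:t^3-at^2)
$$
identifies the affine line with the rest of $C_a$. If $G$ is a form of degree $d$ with $G(0,0,1)=1$, then $G(1,t,t^3-at^2)=t^{3d}-da\,t^{3d-1}+\dots$, because the monomials other than $z^d$ contribute only in degrees at most $3d-2$. So a plane curve of degree $d$ that avoids the cusp meets $C_a$ in $3d$ points, counted with multiplicity, \emph{whose parameters add up to $da$}.

Let $\varphi\colon\Lambda\to\FF_q$ be an additive homomorphism that vanishes on no root. Put
$$
a=\varphi(L),\qquad p_i=\nu_a\left(\varphi(E_i)\right).
$$
The six points $p_i$ are distinct, since $\varphi(E_i-E_j)\ne0$. By B\'ezout's theorem, a line through three of them or a conic through all six would avoid the cusp, and this would give $\varphi(\gamma_{ijk})=0$ or $\varphi(\delta)=0$. Hence the blowup $\pi\colon S_\varphi\to\Pro^2$ of these points is a cubic surface.

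\begin{lemma}[{cf. \cite[Proposition~3.5]{Kar26}}]\label{remarking}
For every $w\in W(E_6)$ there is an isomorphism $S_{\varphi\circ w}\to S_\varphi$ that maps each line $E_i$ to the line $wE_i$.
\end{lemma}

\begin{proof}
The proper transform $C\subset S_\varphi$ of $C_a$ has class $-K$ and is isomorphic to $C_a$, so it inherits the parameter $t$. An effective divisor $D$ on $S_\varphi$ that avoids the cusp equals $\pi^*B-\sum m_iE_i$, where $B=\pi_*D$ avoids the cusp and $m_i\in\Z$. Therefore the parameters of the points of $D\cap C$, counted with multiplicity, add up to
\begin{equation}\label{sum}
(\deg B)\,a-\sum m_i\varphi(E_i)=\varphi(D).
\end{equation}
In particular, as $wE_i\cdot C=1$, the line $wE_i$ meets $C$ at a single smooth point, whose parameter is $\varphi(wE_i)$.

Let $\pi'\colon S_\varphi\to\Pro^2$ be the contraction of the lines $wE_i$, and put $a'=\varphi(wL)$. The morphism $\pi'$ maps $C$ birationally onto a curve of degree $wL\cdot C=3$. So $\pi'|_C$ is given by a basis of a three-dimensional space $V$ of polynomials in $t$ of degree at most $3$, and $V$ is spanned by its members of degree exactly $3$. Such a member corresponds to a line that avoids the image of the cusp $t=\infty$. By \eqref{sum} its zeros add up to $a'$, so it lies in the span of $1$, $t$ and $t^3-a't^2$. Hence $V$ equals this span, and $\pi'|_C=\nu_{a'}$ in suitable coordinates on $\Pro^2$. Then $\pi'$ is the blowup of the points $\nu_{a'}\left(\varphi(wE_i)\right)$, which is the definition of $S_{\varphi\circ w}$.
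\end{proof}

\begin{definition}
An additive homomorphism $\lambda\colon\Lambda\to\F_q$ is \emph{admissible} for $w\in W(E_6)$ if for every root $\alpha$ there is an integer $j$ with $\lambda(w^j\alpha)\neq0$.
\end{definition}

\begin{proposition}\label{criterion}
If some $\lambda\colon\Lambda\to\F_q$ is admissible for $w$, then there is a cubic surface $X$ over $\F_q$ such that $\sigma$ acts on $\Pic(\XX)\cong\Lambda$ as $w$.
\end{proposition}

\begin{proof}
Let $n$ be the order of $w$, and let $\theta,\theta^q,\dots,\theta^{q^{n-1}}$ be a normal basis of $\F_{q^n}$ over $\F_q$. Put
$$
\varphi(D)=\sum_{j\in\Z/n\Z}\lambda(w^{-j}D)\,\theta^{q^j}.
$$
Since $\lambda$ is admissible, $\varphi$ vanishes on no root. Shifting the index gives $\varphi(wD)=\varphi(D)^q$.

Consider the cubic surface $S=S_\varphi\subset\Pro^3$. Its conjugate $\sigma(S)$ is the blowup of the points $\sigma(p_i)=\nu_{a^q}\left(\varphi(E_i)^q\right)$, that is, $S_{\varphi\circ w}$. Lemma~\ref{remarking} gives an isomorphism $\sigma(S)\to S$ that maps $\sigma(E_i)$ to $wE_i$. Both surfaces are anticanonically embedded, so this isomorphism is induced by a matrix $A\in\GL_4(\FF_q)$.

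By Lang's theorem \cite{Lan56}, every element of $\GL_4(\FF_q)$ has the form $M^{-1}\sigma(M)$ with $M\in\GL_4(\FF_q)$. Choose $M$ with $\sigma(M)=MA$. Then
$$
\sigma(MS)=MA\,\sigma(S)=MS,\qquad \sigma(ME_i)=MA\,\sigma(E_i)=M(wE_i).
$$
The first equality says that the surface $MS$ is defined over $\F_q$. The second says that $\sigma$ acts on its Picard group as $w$, because $K$ and the $E_i$ span $\Lambda\otimes\Q$.
\end{proof}

\section{Cases $(c_{11})$, $(c_{12})$, $(c_{13})$ and $(c_{14})$}

The space $K^\perp\otimes\R$ is the orthogonal sum of the planes
$$
\Pi_1=\langle E_1-E_2,\,E_2-E_3\rangle,\quad \Pi_2=\langle E_4-E_5,\,E_5-E_6\rangle,\quad \Pi_3=\langle\gamma_{123},\,\gamma_{456}\rangle .
$$
The elements $(123)$, $(456)$ and $s_{\gamma_{456}}s_{\gamma_{123}}$ are rotations of order $3$ of $\Pi_1$, $\Pi_2$ and $\Pi_3$ respectively (note that $\gamma_{123}\cdot\gamma_{456}=1$), and each is trivial on the other two planes. So their product $g$ has characteristic polynomial $\Phi_3^3$.

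For $i\leqslant3<j$ the reflection $s_{\gamma_{123}}$ sends $E_i-E_j$ to $\gamma_{123}+E_i-E_j$, which is orthogonal to $\gamma_{456}$. Writing $i\mapsto i'$ for the permutation $(123)(456)$, we get
\begin{equation}\label{gformula}
g(E_i-E_j)=\gamma_{123}+E_{i'}-E_{j'}\qquad (i\leqslant 3<j).
\end{equation}

\begin{lemma}\label{form}
Let $u\in\F_q\setminus\{0,-1\}$. The homomorphism $\lambda$ given by
$$
\lambda(L)=0,\qquad \left(\lambda(E_1),\dots,\lambda(E_6)\right)=(1,u,0,1,0,0)
$$
is admissible for $g$.
\end{lemma}

\begin{proof}
The group $\{\pm1,\pm g,\pm g^2\}$ acts freely on the nonzero vectors of $K^\perp\otimes\R$, so it has $72/6=12$ orbits on the roots. It suffices to find in each orbit a root on which $\lambda$ is nonzero.

The roots $E_1-E_3$, $E_4-E_5$ and $\gamma_{456}$ represent three orbits, contained in $\Pi_1$, $\Pi_2$ and $\Pi_3$. The values of $\lambda$ on them are $1$, $1$ and $-1$.

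The nine roots $E_i-E_j$ with $i\leqslant3<j$ lie in none of these planes, and they all have the same nonzero projection to $\Pi_3$. Only the identity fixes this projection, so they represent the other nine orbits. Among them $\lambda$ can vanish only on
$$
E_1-E_4,\qquad E_2-E_4,\qquad E_3-E_5,\qquad E_3-E_6 .
$$
By \eqref{gformula}, $g$ sends these roots to $\gamma_{135}$, $\gamma_{125}$, $\gamma_{236}$, $\gamma_{234}$, where $\lambda$ takes the nonzero values $-1$, $-1-u$, $-u$, $-1-u$.
\end{proof}

\begin{proposition}\label{fourtypes}
For $q>2$ the types $(c_{11})$, $(c_{12})$, $(c_{13})$ and $(c_{14})$ occur over $\F_q$.
\end{proposition}

\begin{proof}
Let $w\in W(E_6)$ have one of these types, and let $m=1,2,4,3$ respectively. By \eqref{types}, all eigenvalues of $w^m$ on $K^\perp$ are primitive cube roots of unity. By Proposition~\ref{classes} we may replace $w$ by a conjugate so that $w^m=g$. As $q>2$, Lemma~\ref{form} provides a homomorphism that is admissible for $w^m$, and hence for $w$. Now apply Proposition~\ref{criterion}.
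\end{proof}

\section{Case $(c_{10})$}

Put $\tau=(123456)$ and $h=s_\delta\tau=\tau s_\delta$. The element $h$ negates $\delta$ and acts as $\tau$ on the roots $E_i-E_j$. Its characteristic polynomial on $K^\perp$ is therefore $(x+1)(x^6-1)/(x-1)=\Phi_2^2\Phi_3\Phi_6$, so $h$ has type $(c_{10})$.

\begin{proposition}\label{c10yes}
For $q>2$ the type $(c_{10})$ occurs over $\F_q$.
\end{proposition}

\begin{proof}
Take $u\in\F_q\setminus\{0,-1\}$ and put
$$
\lambda(L)=0,\qquad \left(\lambda(E_1),\dots,\lambda(E_6)\right)=(1,u,0,0,0,0).
$$
By Proposition~\ref{criterion} it is enough to check that $\lambda$ is admissible for $h$. First, $\lambda(\delta)=-1-u\neq0$. Next, given $i\neq j$, some power of $\tau$ moves exactly one of $i,j$ into $\{1,2\}$, so $\lambda$ takes one of the values $\pm1$, $\pm u$ on the orbit of $E_i-E_j$. Finally, some power of $h^2=(135)(246)$ moves $i$ into $\{1,2\}$, so $\lambda$ takes one of the values $-1$, $-u$, $-1-u$ on the orbit of $\gamma_{ijk}$.
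\end{proof}

For $q=2$ we use a standard property of roots.

\begin{lemma}\label{restriction}
If $C$ is a plane section of a cubic surface $S$ and $\alpha\in\Pic(S)$ is a root, then the line bundle $\OO_C(\alpha)$ is nontrivial.
\end{lemma}

\begin{proof}
The classes $\alpha$, $-\alpha$ and $K+\alpha$ are nonzero and have degree at most $0$ in $\Pro^3$, so they are not effective. Thus $h^0(K+\alpha)=0$ and $h^2(K+\alpha)=h^0(-\alpha)=0$. By Riemann--Roch, $\chi(K+\alpha)=1+\frac12(K+\alpha)\cdot\alpha=0$, so $h^1(K+\alpha)=0$ too. As $C\sim-K$, there is an exact sequence
$$
H^0(S,\alpha)\to H^0\left(C,\OO_C(\alpha)\right)\to H^1(S,K+\alpha).
$$
Its outer terms vanish, so $\OO_C(\alpha)$ has no nonzero section.
\end{proof}

\begin{proposition}\label{c10no}
The type $(c_{10})$ does not occur over $\F_2$.
\end{proposition}

\begin{proof}
Suppose that $X$ has type $(c_{10})$ over $\F_2$. By Proposition~\ref{classes} we can identify $\Pic(\XX)$ with $\Lambda$ so that $\sigma$ acts as $h$. The three lines $L-E_i-E_{i+3}$, for $i=1,2,3$, are permuted by $h$ and add up to $-K$. Their union $C$ is therefore a plane section defined over $\F_2$.

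Let $J$ be the group of line bundles on $\overline{C}$ of degree $0$ on each of the three lines. It is the group of $\FF_2$-points of the generalized Jacobian of $C$. Since $h^1(\OO_C)=1$ and the components of $\overline{C}$ are rational, this Jacobian is a smooth connected affine group of dimension $1$ over $\F_2$ (see \cite[\S\S8.4, 9.2]{BLR90}). So it is $\mathbb{G}_a$, $\mathbb{G}_m$ or the nonsplit torus. Accordingly, $\sigma$ acts on $J$ as $z\mapsto z^2$ on $\FF_2$, as $z\mapsto z^2$ on $\FF_2^{\,*}$, or as $z\mapsto z^{-2}$ on $\FF_2^{\,*}$. From now on we write $J$ additively. In the three cases the subgroup
$$
J^-=\{z\in J\mid\sigma z=-z\}
$$
has order $2$, $3$ and $1$ respectively.

The roots $\alpha=E_1-E_4$, $\beta=\gamma_{135}$ and $\beta'=\gamma_{246}$ are orthogonal to the three lines, and they satisfy
\begin{equation}\label{relations}
h\beta=-\beta,\qquad h\beta'=-\beta',\qquad \beta'-\beta=\alpha-h\alpha+h^2\alpha .
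\end{equation}
Let $a,b,b'\in J$ be their restrictions to $\overline{C}$. The classes $\beta+\beta'=\delta$, $\beta+\alpha=\gamma_{345}$ and $\beta'-\alpha=\gamma_{126}$ are roots as well. By Lemma~\ref{restriction}, the six elements
$$
b,\qquad b',\qquad b+b',\qquad a,\qquad b+a,\qquad b'-a
$$
are all nonzero.

Restriction commutes with $\sigma$, so by \eqref{relations} the first three of these elements lie in $J^-$. This is impossible if $J^-$ has order $1$ or $2$. Hence the Jacobian is $\mathbb{G}_m$, the element $\sigma$ acts on $J$ as multiplication by $2$, and $J^-=\{0,b,-b\}$ is the whole $3$-torsion subgroup of $J$. As $b'\neq0$ and $b'\neq -b$, we have $b'=b$. The last relation in \eqref{relations} now reads $0=a-2a+4a=3a$. Thus $a\in\{0,-b,b'\}$, and one of $a$, $b+a$, $b'-a$ is zero, a contradiction.
\end{proof}

Propositions \ref{fourtypes}, \ref{c10yes} and \ref{c10no} together prove Theorem \ref{MAIN}.

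\end{document}
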